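\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}

\title[Chern classes of foliations by curves of large degree on $\mathbb{P}^3$]
{The Chern classes of foliations by curves of large degree on the three-dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

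\begin{document}

\begin{abstract}
We solve asymptotically the problem of finding the second Chern classes of the locally free conormal sheaves of foliations by curves of degree $d$ on $\PP$. Besides a parity condition, there is an explicit sequence of gaps, and all but $O(d^{4/3})$ of the remaining values occur. The number of Chern classes is therefore $d^2-\frac23d^{3/2}+O(d^{4/3})$ for odd $d$, and half as many for even $d$. No value of the right parity is missing between $(1+o(1))d^{3/2}$ and $d^2-O(d^{3/2})$. Between $O(d^{5/3})$ and $d^2/2-O(d^{3/2})$, the singular scheme can be taken to be a smooth connected curve. We also show that almost all pairs $(c_1,c_2)$ allowed by the classical restrictions are the Chern classes of a globally generated rank 2 bundle on $\PP$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of holomorphic foliations on projective spaces has mostly advanced one degree at a time. In codimension one, degrees 0 and 1 go back to Jouanolou \cite{J}, and degree 2 to Cerveau and Lins Neto \cite{CL}. Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} brought the theory of rank 2 sheaves on $\PP$ to the study of codimension one distributions of degree at most 2, and this was continued in \cite{GJM}.

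The corresponding program for foliations by curves is due to Corr\^ea, Jardim and Marchesi \cite{CJM}. A foliation by curves $\sF$ of degree $d$ on $\PP$ determines an exact sequence
\begin{equation}\label{fol}
0\longrightarrow N_\sF^*\longrightarrow\Omega^1_{\PP}\longrightarrow\II_Z(d-1)\longrightarrow0,
\end{equation}
in which $Z$ is the singular scheme and $N_\sF^*$ is the conormal sheaf. One says that $\sF$ is of \emph{local complete intersection type} when $N_\sF^*$ is locally free, or equivalently when $Z$ has pure dimension 1. In that case $d$ and $c_2(N_\sF^*)$ determine both the Chern classes of $N_\sF^*$ and the degree and genus of $Z$. The first part of the \emph{topological classification} problem posed in \cite{CJM} is to find the set
$$\cC_d:=\{\,c_2(N_\sF^*)\ :\ \sF\text{ is of local complete intersection type and of degree }d\,\}.$$
That paper settles the cases $d\le3$. In higher degree it confines $\cC_d$ to an interval of length about $d^2$, and exhibits $O(d)$ of its elements, which come from split bundles and null-correlation bundles.

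Our first goal is to describe $\cC_d$ for all large $d$, up to a small exceptional set. Let $\cA_d$ be the set of integers $c$ satisfying the following two conditions:
\begin{itemize}
\item[(i)] $d+2\le c\le d^2+2d+3$, and $(d+1)c$ is even;
\item[(ii)] there is no integer $q\ge1$ such that $q(d+1)+1<c<(q+1)(d+2-q)$.
\end{itemize}
In the three statements below, $K$ is an absolute constant.

\begin{mthm}\label{mt1}
We have $\cC_d\subset\cA_d$ for every $d\ge1$. Conversely, if $d$ is sufficiently large, then:
\begin{enumerate}
\item $\cC_d$ contains every integer $c$ such that $(d+1)c$ is even and
$$d^{3/2}+Kd^{5/4}\le c\le d^2-Kd^{3/2};$$
\item $\cA_d\setminus\cC_d$ has at most $Kd^{4/3}$ elements.
\end{enumerate}
In particular,
$$\#\,\cC_d=\begin{cases} d^2-\frac23\,d^{3/2}+O(d^{4/3})&\text{if $d$ is odd},\\[3pt]
\frac12\,d^2-\frac13\,d^{3/2}+O(d^{4/3})&\text{if $d$ is even}.\end{cases}$$
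\end{mthm}

The leading term of the lower bound in item (1) is optimal, since the gap in (ii) with $q=\lfloor\sqrt{d-2}\rfloor$ contains two consecutive integers of size $d^{3/2}+O(d)$.

Our next result concerns foliations whose singular scheme is smooth.

\begin{mthm}\label{mt2}
Let $d$ be sufficiently large, and let $c$ be an integer such that $(d+1)c$ is even and
$$Kd^{5/3}\le c\le\tfrac12d^2-Kd^{3/2}.$$
Then there is a foliation by curves $\sF$ of degree $d$ on $\PP$ with $c_2(N_\sF^*)=c$ whose singular scheme is a smooth connected curve. On the other hand, the singular scheme of a foliation of local complete intersection type with $c_2(N_\sF^*)\ge\frac23d^2+2d+3$ is never reduced.
\end{mthm}

The existence part comes from a statement about vector bundles. Ellia \cite{El} determined the Chern classes of the globally generated rank 2 bundles on $\mathbb{P}^2$. On $\PP$, such bundles were studied for $c_1\le5$ by Chiodera and Ellia \cite{CE} and by Anghel, Coand\u a and Manolache \cite{ACM}. In general, $c_1c_2$ must be even and $0\le c_2\le c_1^2/2$, the upper bound being the non-negativity of the third Segre class. We show that these restrictions are asymptotically the only ones.

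\begin{mthm}\label{mt3}
Let $m$ be sufficiently large, and let $\gamma$ be an integer such that $m\gamma$ is even and
$$Km^{5/3}\le\gamma\le\tfrac12m^2-Km^{3/2}.$$
Then there is a globally generated rank 2 bundle on $\PP$ with $c_1=m$ and $c_2=\gamma$.
\end{mthm}

In Section \ref{sec:fol} we reduce the problem to the study of rank 2 bundles which are generated by global sections away from a curve. This already gives the gaps, by an instability argument similar to the one used by Ellia on the plane. In Section \ref{sec:curves} we construct unions of multiple lines which have prescribed canonical sheaf and fill up an almost arbitrary part of a complete intersection. Through the Serre correspondence, they account for the values of $c$ up to about $d^2/2$.

The larger values are reached in Section \ref{sec:mult}, by an elementary transformation in the sense of Maruyama \cite{Ma} which keeps $c_1$ fixed and multiplies $c_2$ by a given integer. For split bundles this yields well-known examples, among them generalized null-correlation bundles of Ein \cite{Ein}. The point is to apply it to the non-split bundles of Section \ref{sec:curves}, whose second Chern class can be adjusted freely. Main Theorem \ref{mt1} is proved in Section \ref{sec:large}, and the other two in Section \ref{sec:smooth}.

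The results leave $O(d^{4/3})$ elements of $\cA_d$ undecided, all of them within $O(d^{3/2})$ of its two ends. We also do not determine which values between $d^2/2$ and $2d^2/3$ occur with a reduced singular scheme.

We work over $\mathbb{C}$ and write $\OO=\OO_{\PP}$. A \emph{curve} is a closed subscheme of $\PP$ of pure dimension 1. All implied constants are absolute.

\section{Foliations by curves on $\PP$}\label{sec:fol}

A foliation by curves of degree $d$ is given by a section of $T\PP(d-1)$ whose zero scheme $Z$ has codimension at least 2. Contraction with this section gives the sequence in display \eqref{fol}. When $N_\sF^*$ is locally free, \cite[Theorem 4.1]{CJM} states that $c_1(N_\sF^*)=-d-3$ and
\begin{equation}\label{inv}
\deg Z=d^2+2d+3-c_2(N_\sF^*),\qquad
2\chi(\OO_Z)=d^3+d^2+d+1-3(d-1)\deg Z.
\end{equation}
In particular, $Z$ is not empty.

We will use the following facts about a rank 2 bundle $F$ on $\PP$, see \cite[Sections 2 and 3]{H}. The product $c_1(F)c_2(F)$ is even. If $F$ is stable, then $c_1(F)^2<4c_2(F)$. Finally,
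\begin{equation}\label{twist}
c_1(F(j))=c_1(F)+2j,\qquad c_2(F(j))=c_2(F)+jc_1(F)+j^2,
\end{equation}
so that $4c_2-c_1^2$ does not change under twisting.

\begin{Def}
A coherent sheaf on $\PP$ is \emph{almost generated} if its global sections generate it outside a closed set of dimension at most 1. A pair of integers $(m,\gamma)$ is \emph{realized} if there is an almost generated rank 2 bundle with $c_1=m$ and $c_2=\gamma$.
\end{Def}

Non-negative twists of an almost generated sheaf are almost generated. The next statement shows that this property characterizes conormal bundles, up to the loss of one twist. Item (2) is a variant of the Bertini type argument used in \cite{CJM}.

\begin{Prop}\label{dict}
\leavevmode
\begin{enumerate}
\item If $c\in\cC_d$, then $(d+1,\,c-d-2)$ is realized.
\item If $F$ is an almost generated rank 2 bundle with Chern classes $(m,\gamma)$, then $F^*(-2)$ is the conormal sheaf of a foliation by curves of degree $d=m+1$. Hence $\gamma+2d+2\in\cC_d$.
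\item If, in addition, $F$ is globally generated and $m\ge1$, then the singular scheme can be chosen smooth and connected.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\sF$ be of local complete intersection type, with $c_2(N_\sF^*)=c$. The morphism $T\PP(-1)\to N_\sF^{**}(-1)$ is surjective outside $Z$, and $T\PP(-1)$ is globally generated. Item (1) now follows from \eqref{twist}.

For item (2), let $U\subset\PP$ be the open set on which $F$ is generated. Since $\Omega^1_{\PP}(2)$ is globally generated, the space $W=\Hom(F^*(-2),\Omega^1_{\PP})$ generates $F\otimes\Omega^1_{\PP}(2)$ on $U$. Thus the evaluation map from $U\times W$ to the total space of this bundle is smooth. Among $3\times2$ matrices, those of rank 1 form a smooth subvariety of codimension 2, and the zero matrix has codimension 6. By generic smoothness, a general $\varphi\in W$ is nowhere zero on $U$, and its degeneracy scheme in $U$ is smooth of codimension 2, or empty.

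It follows that $\varphi$ drops rank only in codimension at least 2 on $\PP$. Its cokernel has homological dimension at most 1 and is invertible in codimension 1, so it is torsion free. Comparing first Chern classes, it is of the form $\II_Z(m)$. The resulting morphism $\Omega^1_{\PP}\to\OO(m)$ defines the required foliation.

In item (3) we have $U=\PP$, so $Z$ is smooth. Since $H^1(\Omega^1_{\PP}(-m))=0$, the space $H^1(\II_Z)$ injects into $H^2(F^*(-m-2))\simeq H^1(F(m-2))^*$. The vanishing theorem of Griffiths \cite[Section 7.3]{La} says that $H^1(\omega_{\PP}\otimes F\otimes\det F\otimes L)=0$ when $F$ is globally generated and $L$ is ample. Taking $L=\OO(2)$, we get $H^1(\II_Z)=0$, so $Z$ is connected.
\end{proof}

We can now prove the first claim of Main Theorem \ref{mt1}.

\begin{Prop}\label{gaps}
For every $d\ge1$ we have $\cC_d\subset\cA_d$.
\end{Prop}

\begin{proof}
Let $c\in\cC_d$. The parity condition holds because $c_1(N_\sF^*)c_2(N_\sF^*)$ is even, and the upper bound follows from \eqref{inv}. Set $n=d+1$ and $\gamma=c-d-2$, and let $F$ be an almost generated bundle with Chern classes $(n,\gamma)$. In these terms, it remains to show that $\gamma\ge0$, and that
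\begin{equation}\label{gap}
(q-1)n<\gamma<q(n-q)
\end{equation}
holds for no integer $q\ge1$. Both claims are clear if $\gamma\ge n^2/4$.

Otherwise $F$ is not stable, so the least integer $p$ with $H^0(F(p-n))\ne0$ satisfies $p\le n/2$. We obtain an exact sequence
$$0\to\OO(n-p)\to F\to\II_Y(p)\to0,$$
where $Y$ is a curve or is empty, and $\gamma=p(n-p)+\deg Y$. The sheaf $\II_Y(p)$ is almost generated. Hence either $p=0$ and $Y$ is empty, or $p>0$ and $Y$ lies on two surfaces of degree $p$ with no common component. In both cases $\deg Y\le p^2$, so
$$0\le p(n-p)\le\gamma\le pn.$$
If \eqref{gap} holds, its first inequality gives $q\le p\le n/2$. Then $\gamma\ge p(n-p)\ge q(n-q)$, a contradiction.
\end{proof}

\section{Multiple structures on complete intersection curves}\label{sec:curves}

Let us say that a curve $Y$ is of \emph{type $\nu$} if it is a local complete intersection and $\det N_Y\simeq\OO_Y(\nu)$. A disjoint union of curves of type $\nu$ is again of type $\nu$. By the Serre correspondence \cite[Theorem 1.1]{H}, a curve $Y$ of type $2p-k$ gives a rank 2 bundle $F$ and an exact sequence
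\begin{equation}\label{serre}
0\to\OO(k-p)\to F\to\II_Y(p)\to0,\qquad c_1(F)=k,\quad c_2(F)=p(k-p)+\deg Y.
\end{equation}
Every section of $\II_Y(p)$ lifts to $F$. In particular, $F$ is globally generated if $k\ge p$ and $\II_Y(p)$ is globally generated.

We need two families of such curves. Fix integers $u,v\ge1$, $\ell>\max(u,v)$ and $n\ge2$. Let $U,V,A,B$ be forms of degrees $u,v,\ell-u,\ell-v$ with no common zero in $\PP$, and consider the forms
$$\Phi=UA+VB,\qquad\Psi=\frac{(UA)^n-(-VB)^n}{UA+VB}.$$
Define subschemes $P_n$ and $R_n$, both supported on $\{U=V=0\}$, by
$$\II_{P_n}=(U^n,V^n,\Phi),\qquad\II_{R_n}=(U^n,V^n,\Psi).$$
When the support is smooth, $P_n$ is a primitive structure in the sense of B\u anic\u a and Forster \cite{BF}. The curve $R_n$ is residual to $P_n$ in $\{U^n=V^n=0\}$.

\begin{Lemma}\label{blocks}
The scheme $P_n$ is a curve of degree $nuv$ and type $n(u+v)-(n-1)\ell$. The scheme $R_n$ is a curve of degree $n(n-1)uv$ and type $n(u+v)-\ell$. For both curves, $V^n$ is one of two local generators of the ideal at the points where $A\ne0$, and the same holds for $U^n$ at the points where $B\ne0$.
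\end{Lemma}

\begin{proof}
Let $(Y,\Theta)$ be either $(P_n,\Phi)$ or $(R_n,\Psi)$. The open sets $\{A\ne0\}$ and $\{B\ne0\}$ cover $Y$. The identity
\begin{equation}\label{identity}
A^nU^n=(-B)^nV^n+\Phi\Psi
\end{equation}
shows that $\II_Y=(\Theta,V^n)$ on the first one, and $\II_Y=(\Theta,U^n)$ on the second. Thus $Y$ is a local complete intersection curve. Modulo $V$ we have $\Phi\equiv UA$ and $\Psi\equiv(UA)^{n-1}$, and symmetrically modulo $U$. This gives the degrees.

Again by \eqref{identity}, the local generators $(\Theta\wedge V^n)/A^n$ and $(\Theta\wedge U^n)/(-B)^n$ agree on the overlap. They define a nowhere vanishing section of $\det(\II_Y/\II_Y^2)(\nu)$, where $\nu=\deg\Theta+n(u+v-\ell)$. Since $\deg\Phi=\ell$ and $\deg\Psi=(n-1)\ell$, the types are as stated.
\end{proof}

On a line, the curve $R_n$ takes up almost all of a complete intersection of type $(n,n)$, while its type is an arbitrary non-positive integer. This leads to the following statement, which shows that the bound $\deg Y\le p^2$ in the proof of Proposition \ref{gaps} is nearly the only constraint.

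\begin{Lemma}\label{lines}
There is a constant $\kappa>0$ with the following property. Let $p\ge1$, $\nu\le0$ and $y$ be integers such that $\nu y$ is even and
$$2\le y\le p^2-\kappa p^{3/2}.$$
Then there are a curve $Y$ of degree $y$ and type $\nu$, and coprime forms $f_1,f_2\in H^0(\II_Y(p))$, such that at each point $x\in Y$ at least one of $f_1,f_2$ does not belong to $\mathfrak m_x\II_{Y,x}$.
\end{Lemma}

\begin{proof}
We first claim that every even integer $z\ge0$ can be written as
$$z=\sum_in_i(n_i-1),\qquad n_i\ge2,\qquad\sum_in_i\le\sqrt z+\kappa_0z^{1/4},$$
with $\kappa_0$ an absolute constant. For $z>0$, let $n_1$ be the largest integer with $n_1(n_1-1)\le z$. Then $n_1\le\sqrt z+1$, and the remainder is even and at most $2n_1-2\le2\sqrt z$. By induction,
$$\sum_in_i\le\sqrt z+1+\sqrt2\,z^{1/4}+2^{1/4}\kappa_0z^{1/8}.$$
This gives the claim when $z\ge2^{10}$, provided that $\kappa_0\ge5$. We take $\kappa_0$ large enough to cover the smaller values of $z$.

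If $y$ is even, apply the claim to $z=y$. Let $Y$ be the union of curves $R_{n_i}$ built from general forms $U_i,V_i,A_i,B_i$, with $u=v=1$ and $\ell=2n_i-\nu$. If $y$ is odd, then $\nu$ is even. In this case we apply the claim to $z=y-3$ and add one more index $i$, with $n_i=3$, for which we use the curve $P_3$ with $u=v=1$ and $\ell=3-\nu/2$. The lines $L_i=\{U_i=V_i=0\}$ are disjoint, so $Y$ has degree $y$ and type $\nu$ by Lemma \ref{blocks}.

Set $\kappa=2(\kappa_0+3)$. Since $\sqrt y\le p-\frac\kappa2\sqrt p$, we have
$$\sum_in_i\le\sqrt y+(\kappa_0+3)y^{1/4}\le p.$$
Let $n_0=p-\sum_in_i$, choose two more general linear forms $U_0,V_0$, and put
$$f_1=U_0^{n_0}\prod_iU_i^{n_i},\qquad f_2=V_0^{n_0}\prod_iV_i^{n_i}.$$
These are coprime sections of $\II_Y(p)$. By Lemma \ref{blocks}, $f_1$ is one of two local generators of $\II_Y$ at every point of $L_i$, except possibly at the zeros of $B_i\prod_{j\ne i}U_j$. The same holds for $f_2$, except possibly at the zeros of $A_i\prod_{j\ne i}V_j$. For general forms, these two finite subsets of $L_i$ are disjoint.
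\end{proof}

The constant $\kappa$ is fixed from now on.

\section{Elementary transformations and the second Chern class}\label{sec:mult}

Let $S\subset\PP$ be an effective divisor of degree $k$, and let $\LL$ be a line bundle on $S$. We write $\deg\LL$ for its degree on a general plane section of $S$; this is additive under tensor products. As a sheaf on $\PP$, $\LL$ has homological dimension 1, and $\mathcal{E}xt^1(\LL,\OO)\simeq\LL^{-1}(k)$.

The kernel $E$ of an epimorphism $\OO^{\oplus2}\to\LL$ is therefore a rank 2 bundle, and
\begin{equation}\label{elem}
c_1(E)=-k,\qquad c_2(E)=\deg\LL.
\end{equation}
Indeed, Riemann--Roch on a general plane gives $\mathrm{ch}_1(\LL)=k$ and $\mathrm{ch}_2(\LL)=\deg\LL-k^2/2$.

\begin{Prop}\label{power}
Let $F$ be a rank 2 bundle on $\PP$ with $c_1(F)=k>0$. Let $s_1,s_2\in H^0(F)$ be sections with no common zero and with $s_1\wedge s_2\ne0$. Then the cokernel $\MM$ of $(s_1,s_2):\OO^{\oplus2}\to F$ is a line bundle on the divisor $S=\{s_1\wedge s_2=0\}$. For every $a\ge1$ there is a rank 2 bundle $F^{[a]}$ with
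$$c_1(F^{[a]})=k,\qquad c_2(F^{[a]})=a\,c_2(F),$$
which fits into an exact sequence
\begin{equation}\label{Fa}
0\to\OO^{\oplus2}\to F^{[a]}\to\MM^{\otimes a}(k-ak)\to0.
\end{equation}
\end{Prop}

\begin{proof}
Near any point, one of $s_1,s_2$ is part of a frame of $F$, so $\MM$ is locally isomorphic to $\OO/(s_1\wedge s_2)$. Dualizing, we obtain
$$0\to F^*\to\OO^{\oplus2}\to\LL\to0,\qquad\LL:=\MM^{-1}(k).$$
By \eqref{elem}, $\deg\LL=c_2(F)$. Let $t_1,t_2\in H^0(\LL)$ be the sections which define the epimorphism. Their powers $t_1^a,t_2^a$ generate $\LL^{\otimes a}$, and we let $F^{[a]}$ be the dual of the kernel of
$$(t_1^a,t_2^a):\OO^{\oplus2}\to\LL^{\otimes a}.$$
Its Chern classes are given by \eqref{elem}. Dualizing once more gives \eqref{Fa}, since $\LL^{\otimes(-a)}(k)=\MM^{\otimes a}(k-ak)$.
\end{proof}

For the bundles coming from Lemma \ref{lines}, the sheaf $\MM$ has a section in a very negative twist. This keeps $F^{[a]}$ almost generated.

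\begin{Prop}\label{main}
Let $a,p\ge1$, $k$ and $y$ be integers such that
$$k\ge\max(a,2)\,p,\qquad2\le y\le p^2-\kappa p^{3/2},\qquad ky\text{ is even}.$$
Then the pair $\big(k,\ a(p(k-p)+y)\big)$ is realized.
\end{Prop}

\begin{proof}
Take $Y,f_1,f_2$ as in Lemma \ref{lines} with $\nu=2p-k$, and let $F$ be the bundle in display \eqref{serre}. Let $s_0\in H^0(F(p-k))$ be the section vanishing along $Y$, so that the epimorphism $F\to\II_Y(p)$ is $s\mapsto s_0\wedge s$. Lift $f_1,f_2$ to sections $s_1,s_2\in H^0(F)$. We are free to replace $s_i$ by $s_i+g_is_0$, where $g_i$ is any form of degree $k-p$.

We check that general lifts satisfy the hypotheses of Proposition \ref{power}. Adding $g_2s_0$ to $s_2$ changes $s_1\wedge s_2$ by $-g_2f_1$, so $s_1\wedge s_2\ne0$ in general. A common zero $x$ of $s_1$ and $s_2$ must lie on the curve $\Gamma=\{f_1=f_2=0\}$. It cannot lie on $Y$, because then both $f_1$ and $f_2$ would belong to $\mathfrak m_x\II_{Y,x}$. If $x\in\Gamma\setminus Y$, then $s_0(x)\ne0$, so vanishing of both lifts at $x$ is a condition of codimension at least 2 on $(g_1,g_2)$. As $\dim\Gamma=1$, general lifts have no common zero.

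The bundle $F^{[a]}$ has the required Chern classes. Outside $\Gamma$, the sections $s_0,s_1,s_2$ span the fibers of $F$. Hence the image of $s_0$ generates $\MM(p-k)$ outside $\Gamma$. Since $k\ge ap$, the sheaf
$$\MM^{\otimes a}(k-ak)=\big(\MM(p-k)\big)^{\otimes a}\otimes\OO(k-ap)$$
is also generated by global sections outside $\Gamma$. By \eqref{Fa} and the vanishing of $H^1(\OO)$, so is $F^{[a]}$.
\end{proof}

\begin{Ex}
The same proof works when $Y$ is empty and $f_1,f_2$ are any coprime forms. For $F=\OO(1)\oplus\OO(k-1)$ and $a=k\ge2$, it realizes the pair $(k,k^2-k)$. By Proposition \ref{dict} and \eqref{inv}, we obtain in each degree $d\ge3$ a foliation of local complete intersection type whose singular curve has degree only $3d-1$.
\end{Ex}

\section{Foliations with locally free conormal sheaf of large degree}\label{sec:large}

We start by eliminating $p$ and $y$ from Proposition \ref{main}.

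\begin{Lemma}\label{interval}
Let $k$ be sufficiently large, let $a\ge1$, and set $P=\lfloor k/\max(a,2)\rfloor$. If $g$ is an integer such that $kg$ is even and
$$k^{3/2}+\kappa k^{5/4}\le g\le Pk-\kappa P^{3/2},$$
then $(k,ag)$ is realized. The lower bound on $k$ does not depend on $a$.
\end{Lemma}

\begin{proof}
Let $p$ be the largest integer in $[0,P]$ for which $y:=g-p(k-p)\ge2$. Since $kp(k-p)$ is even, so is $ky$. By Proposition \ref{main}, it is enough to show that $y\le p^2-\kappa p^{3/2}$. If $p=P$, this is the upper bound on $g$.

If $p<P$, then $g<(p+1)(k-p-1)+2$. This implies that $y\le k$, and also that
$$p\ge p_0:=k^{1/2}+\kappa k^{1/4}-2.$$
The function $t^2-\kappa t^{3/2}$ is increasing for large $t$, and its value at $p_0$ is $k+\kappa k^{3/4}+O(k^{1/2})$. This exceeds $k$ when $k$ is large.
\end{proof}

\begin{Theorem}\label{bundles}
Let $m$ be sufficiently large, and consider the integers $\gamma$ for which $m\gamma$ is even.
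\begin{enumerate}
\item If $m^{3/2}+\kappa m^{5/4}\le\gamma\le m^2-\kappa m^{3/2}$, then $(m,\gamma)$ is realized.
\item If $m^2-\kappa m^{3/2}\le\gamma\le m^2$, then $(m,\gamma)$ is realized, with $O(m^{4/3})$ exceptions.
\end{enumerate}
\end{Theorem}

\begin{proof}
The values $\gamma\le m^2/3$ in item (1) are covered by Lemma \ref{interval} with $a=1$ and $k=m$. We assume from now on that $\gamma\ge m^2/3$.

Let $a$ and $j$ be integers with $2\le a\le2m^{1/3}$ and $0\le j\le a$, and put
$$k=m-2j,\qquad\gamma_j=\gamma-jm+j^2.$$
Note that $k\gamma_j$ is even. We claim that $(m,\gamma)$ is realized as soon as the following two conditions hold:
\begin{align}
&\gamma_j=ag\ \text{ for an integer $g$ with $kg$ even},\label{cond1}\\
&\gamma\le m^2-5am-\kappa m^{3/2}a^{-1/2}.\label{cond2}
\end{align}
Indeed, $\gamma_j\ge m^2/4$, so $g\ge m^{5/3}/8$ satisfies the lower bound in Lemma \ref{interval}. It also satisfies the upper bound, because for $P=\lfloor k/a\rfloor$ we have
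$$a(Pk-\kappa P^{3/2})\ge k^2-ak-\kappa k^{3/2}a^{-1/2}\ge m^2-5am-\kappa m^{3/2}a^{-1/2}\ge\gamma\ge\gamma_j.$$
Thus $(k,\gamma_j)$ is realized. Twisting by $\OO(j)$ and using \eqref{twist} proves the claim.

For item (1) we take $a=2$, so that \eqref{cond2} holds for large $m$. If $m$ is even, then one of $\gamma_0=\gamma$ and $\gamma_1=\gamma-m+1$ is even. If $m$ is odd, then $\gamma$ is even, and one of $\gamma_0=\gamma$ and $\gamma_2=\gamma-2m+4$ is divisible by 4. In both cases \eqref{cond1} holds for some $j\le2$.

For item (2) we let $a$ run through the set $\Pi$ of primes in $(m^{1/3},2m^{1/3}]$. By the prime number theorem, $r:=\#\Pi$ has the order of $m^{1/3}/\log m$. After discarding $O(m^{4/3})$ values, we may assume that $\gamma$ belongs to
$$I=\mathbb{Z}\cap[\,m^2-\kappa m^{3/2},\ m^2-(10+\kappa)m^{4/3}\,].$$
Then \eqref{cond2} holds for every $a\in\Pi$. As $a$ is odd, \eqref{cond1} holds for some $j$ whenever the congruence $j^2-mj+\gamma\equiv0\pmod a$ has a solution, that is, whenever $m^2-4\gamma$ is a square modulo $a$.

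Write $\chi_a(\gamma)$ for the Legendre symbol of $m^2-4\gamma$ modulo $a$. It remains to bound the number $e$ of $\gamma\in I$ such that $\chi_a(\gamma)=-1$ for all $a\in\Pi$. For distinct $a,b\in\Pi$, the function $\chi_a\chi_b$ has period $ab$ and sum zero over a period. Its sum over $I$ is therefore at most $ab\le4m^{2/3}$. It follows that
$$r^2e\le\sum_{\gamma\in I}\Big(\sum_{a\in\Pi}\chi_a(\gamma)\Big)^2\le r\cdot\#I+4r^2m^{2/3},$$
so $e=O(m^{7/6}\log m)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
The inclusion $\cC_d\subset\cA_d$ is Proposition \ref{gaps}. Given $c$, set $m=d-1$ and $\gamma=c-2d-2$. Then $m\gamma\equiv(d+1)c\pmod2$, and $c\in\cC_d$ whenever $(m,\gamma)$ is realized, by Proposition \ref{dict}. Hence Theorem \ref{bundles} gives item (1). It also shows that $\cA_d\setminus\cC_d$ has only $O(d^{4/3})$ elements larger than $2d^{3/2}$.

Now let $c\in\cA_d$ with $c\le2d^{3/2}$, and let $q$ be the largest integer in $[1,(d+3)/2]$ such that $y:=c-q(d+3-q)\ge0$. Then $q\le4\sqrt d$ and $c<(q+1)(d+2-q)$. Condition (ii) in the definition of $\cA_d$ forces $c\le q(d+1)+1$, that is,
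$$0\le y\le(q-1)^2.$$
Setting $p=q-2$, we have $\gamma=p(m-p)+y$, and $my$ is even. By Proposition \ref{main} with $a=1$, the pair $(m,\gamma)$ is realized if $p\ge1$ and $2\le y\le p^2-\kappa p^{3/2}$. This leaves out $O(q^{3/2})$ values of $y$ for each $q$, and so $O(d^{5/4})$ values of $c$ in total. Item (2) follows.

Finally, the gaps in condition (ii) are pairwise disjoint, and the $q$-th one contains $\max(d-q^2,0)$ integers. Together they contain $\frac23d^{3/2}+O(d)$ integers, half of which are even, up to an error $O(\sqrt d)$. This gives $\#\cA_d$ up to $O(d)$, and the formula for $\#\,\cC_d$ follows from item (2).
\end{proof}

\section{Foliations with smooth singular scheme}\label{sec:smooth}

By Proposition \ref{dict}, smooth singular schemes come from globally generated bundles. We therefore need curves whose ideal sheaves are generated in low degree, and we build them out of the curves $P_n$. The sheaf $\II_{P_n}(r)$ is globally generated for $r\ge\max(\ell,nu,nv)$. For a disjoint union these degrees add up, since its ideal sheaf is the product of the ideal sheaves of the parts. Curves $P_n$ built from independent general forms are disjoint.

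\subsection{Bundles with small second Chern class}

\begin{Lemma}\label{small}
Let $m$ be sufficiently large, and let $\nu,y$ be integers with $-m\le\nu\le0$, $40m\le y\le41m$ and $\nu y$ even. Then there is a curve $Y$ of degree $y$ and type $\nu$ such that $\II_Y(r)$ is globally generated for some $r=O(m^{2/3})$.
\end{Lemma}

\begin{proof}
Let $n$ be the odd integer in $[m^{1/3},m^{1/3}+2)$. For $b\in\{n,n+1\}$, choose an integer $\sigma_b\in[n,2n]$ with $\sigma_b\equiv\nu\pmod{b-1}$. Then $\ell_b=(b\sigma_b-\nu)/(b-1)$ is an integer larger than $\sigma_b$. For $0<u<\sigma_b$, the curve $P_b$ with parameters $u$, $v=\sigma_b-u$ and $\ell=\ell_b$ has type $\nu$ and degree
\begin{equation}\label{degrees}
b\,u(\sigma_b-u),
\end{equation}
and its ideal sheaf is generated in degree $O(m^{2/3})$. It suffices to write $y$ as a sum of a bounded number of integers of the form \eqref{degrees}.

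Fix $b$, and put $\sigma=\sigma_b$ and $M=4\lfloor\sigma^2/4\rfloor$, so that $n^2-1\le M\le4n^2$. Call $u(\sigma-u)$, with $0<u<\sigma$, a \emph{product}. If $\sigma$ is even, the differences $M/4-u(\sigma-u)$ are all the squares smaller than $M/4$. If $\sigma$ is odd, they are all the numbers $i(i+1)$ smaller than $M/4$. Every non-negative integer is a sum of four squares (Lagrange) and a sum of three triangular numbers (Gauss). Hence every even integer in $(3M/4,M]$ is a sum of four products.

Since $M$ is large, it follows that every even integer in $[4tM/5,tM]$ is a sum of $4t$ products. These intervals cover $[4M,\infty)$. Therefore every even $\alpha\ge16n^2$ is a sum of $O(\alpha/n^2)$ products.

If $y$ is even, set $y'=y$. If $y$ is odd, then $\nu$ and $\sigma_n$ are even, and we set $y'=y-n(\sigma_n-1)$, removing one odd number of the form \eqref{degrees}. In both cases $y'$ is even. As $n$ is odd, there is an even $\beta\in[16n^2,16n^2+2n)$ with $\beta\equiv y'\pmod n$. Then
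$$y'=n\alpha+(n+1)\beta$$
for an even integer $\alpha$, and $16n^2\le\alpha\le41n^2$ when $m$ is large. We conclude by decomposing $\alpha$ into products for $b=n$, and $\beta$ into products for $b=n+1$.
\end{proof}

\subsection{Bundles with large second Chern class}

Note that $N=4c_2-c_1^2$ satisfies
\begin{equation}\label{cong}
N\equiv0\pmod4\qquad\text{or}\qquad N\equiv7\pmod8
\end{equation}
whenever $c_1c_2$ is even, according as $c_1$ is even or odd.

\begin{Lemma}\label{large}
For every sufficiently large $N$ satisfying \eqref{cong}, there is a globally generated rank 2 bundle with $4c_2-c_1^2=N$ and $c_1\le\sqrt N+O(N^{1/4})$.
\end{Lemma}

\begin{proof}
We first prove the statement with the weaker bound $c_1=O(\sqrt N)$. Write $N=4y-\nu^2$ with $\nu\in\{0,-1\}$; then $\nu y$ is even by \eqref{cong}. The curve $P_2$ with $v=u$ and $\ell=4u-\nu$ has type $\nu$ and degree $2u^2$, and its ideal sheaf is generated in degree $4u+1$. The curve $P_3$ with $u=v=1$ and $\ell=3$ has type $0$ and degree 3.

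By Lagrange's theorem, a disjoint union of at most four curves of the first kind, together with one of the second kind if $y$ is odd, gives a curve $Y$ of degree $y$ and type $\nu$. The sheaf $\II_Y(p)$ is globally generated for some $p=O(\sqrt y)$. The bundle in display \eqref{serre} with $k=2p-\nu$ is then globally generated, and has $4c_2-c_1^2=N$ and $c_1=O(\sqrt N)$.

To improve the bound, choose an integer $k\in(\sqrt N-9,\sqrt N-1]$ such that
$$k^2\equiv N\pmod8\ \text{ if $N$ is even},\qquad k^2\equiv N+2\pmod{16}\ \text{ if $N$ is odd}.$$
This is possible because $k^2$ takes each of the values $0,1,4,9$ modulo 16 as $k$ runs through eight consecutive integers. The integer $N'=(N-k^2)/2$ satisfies \eqref{cong}, has the same parity as $k$, and lies between $\sqrt N-1$ and $9\sqrt N$. By the first step, there is a globally generated bundle $G$ with $4c_2(G)-c_1(G)^2=N'$ and $n:=c_1(G)=O(N^{1/4})$.

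Since $n\equiv k\pmod2$, the number $b=(k-n)/2$ is a positive integer. The bundle $F=G(b)$ is globally generated and has $c_1(F)=k$. Two general sections of $F$ are generically independent. They have no common zero, because vanishing of both at a given point imposes four conditions. So Proposition \ref{power} applies, and
$$4c_2(F^{[2]})-k^2=2\big(4c_2(F)-k^2\big)+k^2=2N'+k^2=N.$$
The sheaf $\MM(-b)$ is a quotient of $G$, hence globally generated. Twisting \eqref{Fa} by $\OO(n)$ gives
$$0\to\OO(n)^{\oplus2}\to F^{[2]}(n)\to\big(\MM(-b)\big)^{\otimes2}\to0.$$
Therefore $F^{[2]}(n)$ is globally generated, and its first Chern class is $k+2n\le\sqrt N+O(N^{1/4})$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt3}]
Assume first that $\gamma\le m^2/4+m$. Let $p$ be the largest integer in $[0,m/2]$ such that $y:=\gamma-p(m-p)\ge40m$. Then $p<\lfloor m/2\rfloor$, so maximality gives $y\le41m$. Moreover $my$ is even, and
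$$p\ge(\gamma-41m)/m\ge Km^{2/3}-41.$$
Let $Y$ be the curve given by Lemma \ref{small} for $\nu=2p-m$. If $K$ is large enough, then $\II_Y(p)$ is globally generated. The bundle in display \eqref{serre} with $k=m$ is then globally generated, with Chern classes $(m,\gamma)$.

Assume now that $\gamma>m^2/4+m$, and set $N=4\gamma-m^2$. Then $N>4m$ and $\sqrt N\le m-2K\sqrt m$. If $K$ is large enough, the bundle given by Lemma \ref{large} has $c_1\le m$. Since $c_1\equiv N\equiv m\pmod2$, one of its non-negative twists has Chern classes $(m,\gamma)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
After enlarging $K$, Main Theorem \ref{mt3} applies to $m=d-1$ and $\gamma=c-2d-2$. The first claim then follows from items (2) and (3) of Proposition \ref{dict}.

If the singular curve $Z$ is reduced, then $\chi(\OO_Z)\le h^0(\OO_Z)\le\deg Z$. The second formula in display \eqref{inv} gives
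$$\deg Z\ge\frac{d^3+d^2+d+1}{3d-1}>\frac{d^2}3,$$
and the first one gives $c_2(N_\sF^*)<\frac23d^2+2d+3$.
\end{proof}

\end{document}
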